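\documentclass[11pt]{amsart}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\SSS}{\mathbb S}
\newcommand{\N}{\mathrm N}
\newcommand{\C}{\mathcal C}
\newcommand{\tC}{\widetilde{\mathcal C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of an iterative construction of semifields]{A short proof of the iterative construction of semifields 2-dimensional over a nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
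K\"olsch, Santonastaso and Zhou recently found an iterative construction of finite semifields that are $2$-dimensional over a nucleus, and showed that it produces many isotopy classes. We give short elementary proofs of these results. The construction follows from one $2\times2$ determinant. The isotopy results follow by taking the span of a spread set over the preceding field in the tower, with no use of linear sets. As a by-product, for every prime $p$ we obtain at least $n^{3/2-o(1)}$ pairwise non-isotopic semifields of order $n=p^{2\cdot 3^k}$.
\end{abstract}

\maketitle

\noindent\textbf{Keywords}: semifield; iterative construction; spread set; isotopy

\noindent\textbf{MSC2020}: 12K10; 51E15; 16S36

\section{Introduction}

A finite semifield is a finite division algebra with identity in which multiplication need not be associative. Proper examples have been known since Dickson~\cite{Dickson}, but it is still unclear how many there are. Kantor~\cite{Kantor} asked whether their number, up to isotopy, is superpolynomial in the order. For even orders this was shown by an iterative construction~\cite{KW}. For odd orders far less is known; the Taniguchi family, for instance, gives about $n^{2/3}$ classes for suitable orders $n$~\cite{GK}.

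K\"olsch, Santonastaso and Zhou~\cite{KSZ} have added a third iterative construction to those of~\cite{HMO} and~\cite{KW}. It lifts a semifield of order $q^{2t}$ that is $2$-dimensional over its right nucleus to one of order $q^{2ts}$ with the same property. They compute the nuclei and iterate the lifting. Starting from the semifields of Ebert, Marino, Polverino and Trombetti (EMPT)~\cite{EMPT}, they then show that isotopic lifts come from isotopic semifields and from closely related polynomials, which gives a count. Their existence proof relies on Sheekey's rank and norm theorems for skew polynomials~\cite{Sheekey}. Their isotopy proofs bound the weights of points of a linear set in a projective $3$-space, show at each level that this set contains a unique line, and apply a lemma of Dempwolff~\cite{Dem11} on fractional linear transformations.

In this paper we prove the same theorems without these tools. Existence comes from reading off two coefficients of a determinant. For isotopy, the main observation is that the span of a lift over the \emph{previous} field is a known space $P_s$ of skew polynomials, independent of the semifield that was lifted. A three-line degree argument finds the idealisers of $P_s$. This forces an isotopy to be monomial and exhibits the ratio of the two lifting parameters as a norm. We use only the standard dictionary between semifields and spread sets and, as initial data, the EMPT semifields.

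Several ingredients have earlier sources. The construction and the statements reproved here are those of~\cite{KSZ}. The semilinear model we work in goes back to~\cite{Dem10,SZ}. Our determinant is the quadratic case of the reduced norm of a skew polynomial, whose extreme coefficients were used by Thompson and Pumpl\"un~\cite[Section~5]{TP} to obtain Sheekey's norm condition. Lemma~\ref{lem:degree} isolates the degree argument of~\cite[Theorem~3.6]{KSZ}, and the last step of Theorem~\ref{th:isotopy} follows the end of the proof of~\cite[Theorem~6.9]{KSZ}. Comparing idealisers is a standard method for rank-metric codes (see e.g.~\cite{CMPZ}), and the neighbouring spaces $P_{s-1}$ were classified in~\cite{SZ}.

After the preliminaries, Section~\ref{sec:lift} treats one lifting step and its nuclei, and Section~\ref{sec:iter} the iteration. Section~\ref{sec:iso} contains the isotopy results and the count of~\cite{KSZ}, which completes the new proof. Section~\ref{sec:new} gives two further uses of the span argument: the comparison with the EMPT family, and a superlinear lower bound on the number of semifields.

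\section{Preliminaries}

\subsection{Semifields}\label{sec:semifields}

Let $\K$ be a finite field and $\LL$ its quadratic extension, with conjugation $\sigma:a\mapsto\bar a$ and norm $\N(a)=a\bar a$. Each $\K$-linear map of $\LL$ is uniquely of the form
\[
(A,B):x\longmapsto Ax+B\bar x,\qquad A,B\in\LL .
\]
We thus write $\End_\K(\LL)=\LL\times\LL$ and identify $a\in\LL$ with $(a,0)$. The map $(A,B)$ acts on the column $(x,\bar x)^T$ by the matrix $\left(\begin{smallmatrix}A&B\\ \bar B&\bar A\end{smallmatrix}\right)$, so
\begin{equation}\label{eq:det}
\det(A,B)=\N(A)-\N(B).
\end{equation}

A \textbf{spread set} is an additive subgroup $\C\subseteq\End_\K(\LL)$ of order $|\LL|$ whose nonzero elements are invertible. It is the set of left multiplications of a presemifield, and of a semifield if $1\in\C$. The left and right \textbf{idealisers} of a set $S$ of maps are $\{z:zS\subseteq S\}$ and $\{z:Sz\subseteq S\}$. An \textbf{equivalence} is a map
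\[
f\longmapsto gf^\rho h,\qquad g,h\in\GL_\K(\LL),\quad \rho\in\Aut(\LL),
\]
where $(A,B)^\rho=(A^\rho,B^\rho)$. We use two standard facts; see \cite[Theorem~7]{LP}, \cite{MP} and \cite[Propositions~3 and~5]{Sheekey}.
\begin{itemize}
\item[(S1)] If $1\in\C$, the left and middle nuclei of the semifield are isomorphic to the left and right idealisers of $\C$, and the right nucleus contains $\K$.
\item[(S2)] Equivalent spread sets define isotopic presemifields. Conversely, isotopic semifields with right nucleus $\K$ have equivalent spread sets.
\end{itemize}
A semifield is a vector space over its right nucleus, so in (S1) this nucleus is $\K$ unless the semifield is a field. In particular, \emph{it is $\K$ whenever $\C$ contains two noncommuting maps}.

\subsection{Skew polynomials}

Let $G(Y)\ne Y$ be a monic irreducible polynomial of degree $s\geq1$ over $\K$, with root $\theta$. Put $\E=\K(\theta)$ and $V=\LL\otimes_\K\E$. Extend conjugation $\E$-linearly to $V$ and put $\N(x)=x\bar x$. For odd $s$, the ring $V$ is the quadratic extension field of $\E$. For even $s$ it is $\E\times\E$, and conjugation swaps the factors. In both cases $\N:V^\times\to\E^\times$ is onto, $\End_\E(V)=V\times V$, and \eqref{eq:det} holds.

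Choose $w\in V$ with $\N(w)=\theta$, and let $X=(0,w)\in\End_\E(V)$. Then
\[
X^2=\theta,\qquad Xa=\bar aX\quad(a\in\LL),
\]
and for $a_i\in\LL$ we have
\begin{equation}\label{eq:pair}
\sum_i a_iX^i=\bigl(A(\theta),B(\theta)w\bigr),\qquad A(Y)=\sum_j a_{2j}Y^j,\quad B(Y)=\sum_j a_{2j+1}Y^j .
\end{equation}
As $1,\theta,\dots,\theta^{s-1}$ is an $\LL$-basis of $V$, every element of $\End_\E(V)$ is uniquely of the form $\sum_{i<2s}a_iX^i$. This identifies $\End_\E(V)$ with the ring $\LL[X;\sigma]/(G(X^2))$ used in~\cite{KSZ}, and assigns a degree to each nonzero element. Degrees add under multiplication as long as their sum is less than $2s$. We put
\[
P_k=\LL+\LL X+\dots+\LL X^k .
\]

\begin{lemma}\label{lem:degree}
Let $k\le 2s-2$, and let $S\subseteq P_k$ contain $1$ and an element of each degree $1,\dots,k$. Then both idealisers of $S$ lie in $\LL$. In particular, both idealisers of $P_k$ equal $\LL$.
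\end{lemma}

\begin{proof}
An element $z$ of either idealiser lies in $S$, since $1\in S$. If $\deg z=d\geq1$, take $f\in S$ of degree $k+1-d$. Then $zf$ and $fz$ have degree $k+1$, so neither lies in $S$, a contradiction.
\end{proof}

\section{The lifting construction}\label{sec:lift}

\subsection{The lifted spread set}

Choose $\eta\in\LL$ with $\N(\eta)=(-1)^sG(0)=\N_{\E/\K}(\theta)$, and consider the $\K$-linear surjection
\[
\pi:P_s\longrightarrow\End_\K(\LL),\qquad \sum_{i=0}^s a_iX^i\longmapsto(a_0,\eta a_s).
\]
The \textbf{lift} of a spread set $\C\subseteq\End_\K(\LL)$ with respect to $(\theta,w,\eta)$ is
\[
\tC=\pi^{-1}(\C)\subseteq\End_\E(V).
\]
This is the set denoted by $\Phi_{G,\eta}(\C)$ in~\cite{KSZ}.

\begin{theorem}[{\cite[Theorem~3.2]{KSZ}}]\label{th:lift}
The lift $\tC$ is a spread set of order $|\LL|^s$. It contains $1$ if $\C$ does.
\end{theorem}

\begin{proof}
The set $\tC$ is an additive group of order $|\C|\,|\LL|^{s-1}=|\LL|^s$, and $\pi(1)=1$. It therefore suffices to show that if $f\in P_s$ is nonzero and singular, then so is $\pi(f)$.

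Let $f=\sum a_iX^i$ have degree $d\le s$. By \eqref{eq:det} and \eqref{eq:pair}, $\det f=D(\theta)$, where
\[
D(Y)=A(Y)\bar A(Y)-YB(Y)\bar B(Y)=\N(a_0)+\dots+(-1)^d\N(a_d)Y^d\in\K[Y]
\]
and the bar acts on coefficients. The leading term is as shown because the two products have degrees of different parity. If $D(\theta)=0$, then $G$ divides $D$, so $d=s$ and $D=(-1)^s\N(a_s)G$. Setting $Y=0$ gives $\N(a_0)=\N(\eta a_s)\neq0$. By \eqref{eq:det}, $\pi(f)$ is nonzero and singular.
\end{proof}

\begin{remark}
Applied to differences of elements, the same argument lifts the non-additive spread sets of quasifields, as in \cite[Remark~3.3]{KSZ}.
\end{remark}

\subsection{The nuclei}

\begin{theorem}[{\cite[Theorems~3.6 and~3.7]{KSZ}}]\label{th:nuclei}
Let $s\ge2$ and $1\in\C$. The semifield defined by $\tC$ has right nucleus $\E$. Its left and middle nuclei, viewed as the idealisers of $\tC$, are respectively
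\begin{gather*}
\{\alpha\in\LL:(\alpha A,\alpha B)\in\C\text{ for all }(A,B)\in\C\},\\
\{\alpha\in\LL:(\alpha A,\sigma^s(\alpha)B)\in\C\text{ for all }(A,B)\in\C\}.
\end{gather*}
For odd $s$, these are the intersections of $\LL$ with the two idealisers of $\C$.
\end{theorem}

\begin{proof}
For $a\in\LL\setminus\K$, the elements $X$ and $aX$ of $\tC$ do not commute. Hence the right nucleus is $\E$. The degrees occurring in $\tC$ are $0,\dots,s-1$ and possibly $s$, so both idealisers lie in $\LL$ by Lemma~\ref{lem:degree}. Finally, if $\alpha\in\LL$ and $\pi(f)=(A,B)$, then $\pi(\alpha f)=(\alpha A,\alpha B)$ and $\pi(f\alpha)=(\alpha A,\sigma^s(\alpha)B)$. For odd $s$ these are $\alpha\,\pi(f)$ and $\pi(f)\,\alpha$.
\end{proof}

\section{Iterative constructions}\label{sec:iter}

\subsection{Iterating the lift}

For $s=2r+1$ the ring $V$ is a field, so the pair $V/\E$ can take the place of $\LL/\K$. By \eqref{eq:pair}, the lift consists of the maps
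\begin{equation}\label{eq:explicit}
\Bigl(A+\sum_{j=1}^{r}a_{2j}\theta^j,\ \Bigl(\sum_{j=0}^{r-1}a_{2j+1}\theta^j+\frac B\eta\,\theta^r\Bigr)w\Bigr),\qquad (A,B)\in\C,\quad a_1,\dots,a_{s-1}\in\LL .
\end{equation}
Let $s_1,\dots,s_h\ge3$ be odd, and put $t_i=ts_1\cdots s_i$, $\K_i=\F_{q^{t_i}}$ and $\LL_i=\F_{q^{2t_i}}$, where $t_0=t$. Let $\C_0\subseteq\End_{\K_0}(\LL_0)$ be the spread set of a semifield $\SSS_0$ with right nucleus $\K_0$. For $i\geq1$, choose any $\theta_i$ with $\K_i=\K_{i-1}(\theta_i)$, choose $w_i$ and $\eta_i$ as above, and let $\C_i$ be the corresponding lift of $\C_{i-1}$. By \eqref{eq:explicit}, these are the sets $\C_i$ of \cite[Section~4.2]{KSZ}.

\begin{theorem}[{\cite[Theorem~4.4]{KSZ}}]\label{th:iter}
Each $\C_i$ is the spread set of a semifield $\SSS_i$ of order $q^{2ts_1\cdots s_i}$ with right nucleus $\K_i$. In particular, $\SSS_i$ is $2$-dimensional over its right nucleus.
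\end{theorem}

\begin{proof}
Apply Theorems~\ref{th:lift} and~\ref{th:nuclei} at each step.
\end{proof}

\subsection{Explicit constructions}

Let $t\geq3$ be odd and $\K_0=\F_q(u)$. For $a,c\in\LL_0\setminus\K_0$ and $b\in\LL_0^\times$, put
\[
S(u,a,b,c)=(\mathcal A+a\mathcal A)\times b(\mathcal B+c\mathcal B)\subseteq\End_{\K_0}(\LL_0),
\]
where $\mathcal A=\langle1,u,\dots,u^{(t-1)/2}\rangle_{\F_q}$ and $\mathcal B=\langle1,u,\dots,u^{(t-3)/2}\rangle_{\F_q}$. For the parameters of the families $\mathcal F_I,\dots,\mathcal F_V$ of \cite[Theorem~1.1]{EMPT}, this is a spread set. In our convention its semifield has right nucleus $\K_0$, and left and middle nuclei $\F_q$. We call it an \textbf{EMPT spread set}.

\begin{corollary}[{\cite[Theorem~5.2]{KSZ}}]\label{cor:empt}
If $\C_0$ is an EMPT spread set, then the left nucleus, middle nucleus and center of each $\SSS_i$ are $\F_q$.
\end{corollary}

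\begin{proof}
Both idealisers of $\C_0$ consist of the scalars in $\F_q$. By Theorem~\ref{th:nuclei} the same holds for each $\C_i$. These scalars commute with $\C_i$, so they also form the center.
\end{proof}

\section{The isotopy question}\label{sec:iso}

Throughout this section $s=2r+1\ge3$.

\subsection{Equivalences between lifts}

Call a spread set $\C\subseteq\End_\K(\LL)$ \textbf{full} if it spans $\End_\K(\LL)$ over $\K$. An EMPT spread set is full, as it contains $(1,0)$, $(a,0)$, $(0,b)$ and $(0,bc)$. Every lift is full, as it contains $\LL X+\LL X^2$, whose $\E$-span is $\End_\E(V)$.

\begin{theorem}\label{th:isotopy}
Let $\C,\C'$ be full spread sets, with lifts $\tC,\tC'\subseteq\End_\E(V)$ with respect to $(\theta,w,\eta)$ and $(\theta',w',\eta')$. Let $\Phi$ be an equivalence with $\Phi(\tC)=\tC'$.
\begin{enumerate}
\item[(a)] There are $\rho\in\Aut(V)$ and $\lambda,\mu\in V^\times$ with $\N(\lambda)=\N(\mu)$ such that $\Phi$ is either \emph{diagonal}, $(A,B)\mapsto(\lambda A^\rho,\mu B^\rho)$, or \emph{antidiagonal}, $(A,B)\mapsto(\lambda B^\rho,\mu A^\rho)$.
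\item[(b)] If $\Phi$ is diagonal, then $\lambda$ and $\nu=\mu w^\rho/w'$ lie in $\LL$, we have $\theta'=\kappa\theta^\rho$ with $\kappa=\N(\lambda/\nu)\in\K^\times$, and $\C$ is equivalent to $\C'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Primes will denote the objects attached to $(\theta',w',\eta')$. Since $\C$ is full and $\ker\pi\subseteq\tC$, the $\K$-span of $\tC$ is $P_s$. Likewise the $\K$-span of $\tC'$ is $P'_s$. The map $\Phi$ is semilinear over $\E$, and every automorphism of $\E$ preserves $\K$. Hence
\begin{equation}\label{eq:span}
\Phi(P_s)=P_s'.
\end{equation}

(a) Write $\Phi(f)=gf^\rho h$. By Lemma~\ref{lem:degree}, all idealisers of $P_s^\rho$ and $P'_s$ equal $\LL$. So \eqref{eq:span} shows that $g$ and $h$ normalise $\LL$, and each of them acts on $\LL$ as the identity or as $\sigma$. Since $a(A,B)=(aA,aB)$ and $(A,B)a=(aA,\bar aB)$, each of $g,h$ has one coordinate equal to zero.

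Let $\gamma=(0,1)$ be the conjugation of $V$. As $\gamma f=f^\gamma\gamma$, we may replace $\rho$ by $\rho\gamma$ if necessary and assume that $g=v\in V^\times$. Then $h=v'$ or $h=\gamma v'$ with $v'\in V^\times$. Now (a) follows from
\[
(A,B)\gamma=(B,A),\qquad v(A,B)v'=(vv'A,\,v\bar{v}'B).
\]

(b) The set $\tC^\rho$ is the lift of $\C^\rho$ with respect to $(\theta^\rho,w^\rho,\eta^\rho)$, so we may assume that $\rho=1$. Put $T=\LL+\LL\theta+\dots+\LL\theta^r$. Then $P_s=T\times Tw$, and \eqref{eq:span} reads
\[
\lambda T=T'=\nu T .
\]
An element of $V$ that stabilises $T$ lies in the left idealiser of $P_s$, which is $\LL$. Therefore $\lambda/\nu\in\LL$, and
\[
\kappa:=\theta'/\theta=\N(w'/w)=\N(\mu/\nu)=\N(\lambda/\nu)\in\K^\times .
\]
It follows that $T'=T$, and so $\lambda,\nu\in\LL$.

In the notation of \eqref{eq:pair}, $\Phi$ sends $(A(\theta),B(\theta)w)$ to $(\lambda A(\theta'/\kappa),\nu B(\theta'/\kappa)w')$. It thus multiplies the coefficient $a_0$ by $\lambda$ and the coefficient $a_s$ by $\nu\kappa^{-r}$. Applying $\pi'$ to $\Phi(\tC)=\tC'$ gives
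\[
\C'=\{(\lambda A,\beta B):(A,B)\in\C\},\qquad \beta=\nu\kappa^{-r}\eta'/\eta .
\]
Since $\N(\eta'/\eta)=\N_{\E/\K}(\kappa)=\kappa^{2r+1}$, we have $\N(\beta)=\N(\nu)\kappa=\N(\lambda)$. By Hilbert's Theorem~90, $\beta/\lambda=\bar d/d$ for some $d\in\LL^\times$, and then $\C'=(\lambda/d)\,\C\,d$.
\end{proof}

\subsection{Isotopy for the iteration}

Call $\C$ \textbf{unbalanced} if $|\C\cap(\LL\times0)|>|\K|$. An EMPT spread set is unbalanced, since $|\mathcal A+a\mathcal A|=q^{t+1}$. The lift of an unbalanced spread set is unbalanced, since by \eqref{eq:explicit}
\[
|\tC\cap(V\times0)|=|\C\cap(\LL\times0)|\,|\LL|^r>|\K|^{2r+1}=|\E| .
\]
So every spread set obtained from an EMPT spread set by iteration is full and unbalanced, and the next statement contains \cite[Theorems~6.4, 6.8 and~6.9]{KSZ}.

\begin{corollary}\label{cor:isotopy}
Let $\C,\C'$ be full unbalanced spread sets containing $1$. Suppose that their lifts with respect to $(\theta,w,\eta)$ and $(\theta',w',\eta')$ define isotopic semifields. Then $\C$ and $\C'$ define isotopic semifields, and $\theta'=\kappa\theta^\rho$ for some $\kappa\in\K^\times$ and $\rho\in\Aut(\E)$.
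\end{corollary}

\begin{proof}
By Theorem~\ref{th:nuclei} and (S2), some equivalence $\Phi$ maps $\tC$ onto $\tC'$. If $\Phi$ were antidiagonal, the group $\tC'$ would meet both $V\times0$ and $0\times V$ in more than $|\E|$ elements. This is impossible, as $|\tC'|=|\E|^2$. So Theorem~\ref{th:isotopy}(b) applies.
\end{proof}

Let $I_Q(s)$ be the number of monic irreducible polynomials of degree $s$ over $\F_Q$, and put $Q_i=|\K_i|$.

\begin{theorem}[{cf.\ \cite[Theorem~6.5 and Section~6.3]{KSZ}}]\label{th:count}
Let $\C_0$ be full and unbalanced, for instance an EMPT spread set, and fix $s_1,\dots,s_h$. The semifields $\SSS_h$ fall into at least $M_1\cdots M_h$ isotopy classes, where
\[
M_i=\left\lceil\frac{I_{Q_{i-1}}(s_i)}{(Q_{i-1}-1)\,|\Aut(\K_{i-1})|}\right\rceil .
\]
\end{theorem}

\begin{proof}
Fix $\C_{i-1}$. There are $s_iI_{Q_{i-1}}(s_i)$ choices of $\theta_i$. By Corollary~\ref{cor:isotopy}, at most $(Q_{i-1}-1)\,s_i\,|\Aut(\K_{i-1})|$ of them lead to any one isotopy class. So $\C_{i-1}$ has at least $M_i$ non-isotopic lifts. By the same corollary, non-isotopic choices of $\SSS_{i-1}$ have non-isotopic lifts.
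\end{proof}

If every $s_i$ equals an odd prime $e$, then $I_Q(e)=(Q^e-Q)/e$, and we recover the bound $q^{t(e^h-1)}/\bigl(|\Aut(\K_0)|^h e^{h(h+1)/2}\bigr)$ of \cite[Example~6.10]{KSZ}.

\section{Newness and a larger count}\label{sec:new}

\subsection{Comparison with EMPT semifields}

\begin{proposition}[{cf.\ \cite[Proposition~7.1]{KSZ}}]
Let $\C_0$ be an EMPT spread set and $h\geq1$. Then $\SSS_h$ is not isotopic to a Knuth derivative of any semifield with a spread set of the form $S'=S(u',a',b',c')$.
\end{proposition}

\begin{proof}
Suppose that it is, where $S'$ has base field $\F_{q'}$ and $\K_h=\F_{q'}(u')$ has degree $m$ over $\F_{q'}$. Knuth operations preserve the center and permute the nuclei, and the only nontrivial one that keeps the right nucleus in place is transposition of the spread set; see~\cite{MP}. By Corollary~\ref{cor:empt}, it follows that $\F_{q'}\subseteq\F_q$ and that $\C_h$ is equivalent to $S'$ or to its transpose.

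Now $s_h\le m/t\le(m-1)/2$. So the spaces $\mathcal A$ and $\mathcal B$ of $S'$ both contain the $\K_{h-1}$-basis $1,u',\dots,u'^{\,s_h-1}$ of $\K_h$. Hence $S'$ and its transpose each span $\End_{\K_h}(\LL_h)$ over $\K_{h-1}$. But the $\K_{h-1}$-span of $\C_h$ is the proper subspace $P_{s_h}$, a contradiction.
\end{proof}

The remaining comparisons in \cite[Section~7]{KSZ} check the order, center and nuclei of $\SSS_h$ against those of the other known families. These parameters are given by Theorem~\ref{th:iter} and Corollary~\ref{cor:empt}, and we do not repeat that survey.

\subsection{A superlinear bound}

Theorem~\ref{th:isotopy} applies to all full spread sets, so we may replace a spread set by an equivalent one before lifting it. This gives many more classes. According to~\cite[Section~1]{KSZ}, the known lower bounds for odd orders are sublinear; the following bound is superlinear, though still polynomial.

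\begin{theorem}
For every prime $p$ there is a constant $c_p>0$ such that, for all $k\geq1$ and $n=p^{2\cdot3^k}$, there are at least $c_p\,n^{3/2}/(\log n)^3$ pairwise non-isotopic semifields of order $n$ that are $2$-dimensional over their right nucleus.
\end{theorem}

\begin{proof}
Let $Q=|\K|$. The equivalences of $\End_\K(\LL)$ form a group $\Gamma(\K)$ of order
\[
|\Aut(\K)|\,\frac{|\GL_2(\K)|^2}{Q-1}=|\Aut(\K)|\,Q^2(Q-1)(Q^2-1)^2 .
\]
Let $d(\K)$ be the number of full spread sets in $\End_\K(\LL)$, and put $m(\K)=d(\K)/|\Gamma(\K)|$. These spread sets form at least $m(\K)$ orbits. Each orbit has a member containing $1$, and this member is noncommutative because it is full. By Section~\ref{sec:semifields}, the orbits therefore give pairwise non-isotopic semifields with right nucleus $\K$.

Take $s=3$, and fix $w$ and $\eta$ for each $\theta\in\E\setminus\K$. There are $d(\K)(Q^3-Q)|\Gamma(\E)|$ triples $(\C,\theta,\Phi)$ with $\C$ full and $\Phi\in\Gamma(\E)$, and each gives a full spread set $\Phi(\tC)$. If $(\C',\theta',\Phi')$ gives the same set, then $\Psi=\Phi'^{-1}\Phi$ maps $\tC$ onto $\tC'$, so it is diagonal or antidiagonal. A product of two antidiagonal maps is diagonal. Hence the triples giving one spread set split into at most two classes, within each of which every such $\Psi$ is diagonal.

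Fix one triple in a class. By Theorem~\ref{th:isotopy}(b), any other is determined by $(\rho,\lambda,\nu)\in\Aut(V)\times\LL^\times\times\LL^\times$: these give in turn $\theta'$, $w'$, $\mu$, $\Psi$, $\Phi'$ and $\C'$. So at most $12\,|\Aut(\K)|(Q^2-1)^2$ triples give the same spread set. For $Q\geq8$ we obtain
\[
m(\E)\ \ge\ \frac{d(\K)(Q^3-Q)}{12\,|\Aut(\K)|(Q^2-1)^2}\ =\ m(\K)\,\frac{Q^3(Q-1)(Q^2-1)}{12}\ \ge\ m(\K)\,\frac{Q^6}{14},
\]
that is, $m(\E)/|\E|^3\ge\frac1{14}\,m(\K)/|\K|^3$. Moreover $m(\F_{p^3})>0$, since a lift of the field $\F_{p^2}$ is full. By induction, $m(\F_{p^{3^k}})$ is at least a positive constant times $14^{-k}n^{3/2}$. Finally, $14^k<(\log_pn)^3$.
\end{proof}

\section*{Declaration of AI use}
This paper was written by an AI system.

\end{document}
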